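\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bord}{\partial}
\newcommand{\sroot}{\mathsf a}
\newcommand{\Sh}{\mathcal S}
\newcommand{\HM}{\mathcal H}
\newcommand{\dP}{d_{\P}}
\DeclareMathOperator{\Hff}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
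\newtheorem*{defi*}{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Hyperconvex limit sets and finite covers]{The dimension of a hyperconvex limit set from a single finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pozzetti, Sambarino and Wienhard: over any local field, the Hausdorff dimension of the limit set of a $(1,1,2)$-hyperconvex representation is the critical exponent of the first simple root, and is at most the dimension of the projective line. No measure and no Cantor subset is constructed. Instead, one economical cover of the limit set yields a linear inequality that bounds the Dirichlet series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the result discussed here is the following theorem of Sullivan \cite{Sul}.

\begin{thm*}[Sullivan]
For a convex cocompact group $\G$ of isometries of real hyperbolic space, the abscissa of convergence of $\sum_{\g\in\G}e^{-sd(o,\g o)}$ equals the Hausdorff dimension of the limit set.
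\end{thm*}

Covering the limit set by shadows bounds its dimension from above. For the lower bound Sullivan uses Patterson's measure, whose values on balls can be estimated because the action is conformal.

In higher rank, the role of convex cocompact groups is played by the Anosov representations of Labourie \cite{Lab} and Guichard--Wienhard \cite{GW}. Sullivan's theorem has been extended to them for premetrics of visual type, see Dey--Kapovich \cite{DK} and Dey--Kim--Oh \cite{DKO}. For the usual metric on projective space the action is not conformal, and a further hypothesis is needed. Pozzetti--Sambarino--Wienhard \cite{PSW} showed that a transversality condition on triples suffices.

\subsection{This paper}
Our purpose is to give a simpler proof of their theorem.

Let $\K$ be a local field, Archimedean or not, and let $\sigma_1(g)\geq\dots\geq\sigma_d(g)$ be the singular values of $g\in\GL_d(\K)$. Let $\G$ be an infinite group with a finite symmetric generating set and word length $|\cdot|$. A representation $\rho:\G\to\PGL_d(\K)$ is \emph{$\{\sroot_j\}$-Anosov} if there are $c_0,\mu>0$ with
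$$\frac{\sigma_{j+1}}{\sigma_j}\big(\rho(\g)\big)\leq c_0e^{-\mu|\g|}\qquad\text{for all }\g\in\G.$$
The group $\G$ is then hyperbolic, and each $x\in\bord\G$ determines subspaces $x^j=\xi^j(x)$ and $x^{d-j}=\xi^{d-j}(x)$ of $\K^d$, of dimensions $j$ and $d-j$ (Theorem \ref{t.boundary}). For an $\{\sroot_1\}$-Anosov representation put
$$\Lambda=\xi^1(\bord\G)\subset\P(\K^d),\qquad r(\g)=\frac{\sigma_2}{\sigma_1}\big(\rho(\g)\big),\qquad \Phi(s)=\sum_{\g\in\G}r(\g)^s,$$
and let $h^{\sroot_1}_\rho=\inf\{s>0:\Phi(s)<\infty\}$.

\begin{defi*}[\cite{PSW}]
Let $2\leq p\leq d-1$. A representation is \emph{$(1,1,p)$-hyperconvex} if it is $\{\sroot_1\}$- and $\{\sroot_p\}$-Anosov and
$$(x^1\oplus y^1)\cap z^{d-p}=\{0\}$$
whenever $x,y,z\in\bord\G$ are pairwise distinct.
\end{defi*}

\begin{thmA}[{\cite[Theorem A]{PSW}}]\label{thA}
If $\rho:\G\to\PGL_d(\K)$ is $(1,1,2)$-hyperconvex, then
$$h^{\sroot_1}_\rho=\Hff\Lambda\leq\Hff\P(\K^2).$$
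\end{thmA}

This is the case $p=2$ of the next statement, which also contains the extension to larger $p$ given in \cite{PSW}. We write $\HM^s$ for $s$-dimensional Hausdorff measure.

\begin{thmA}\label{thB}
Let $\rho:\G\to\PGL_d(\K)$ be $(1,1,p)$-hyperconvex.
\begin{enumerate}
\item If $\sigma_2=\sigma_p$ on $\rho(\G)$, then for every $s>0$
$$\HM^s(\Lambda)=0\quad\Longleftrightarrow\quad\Phi(s)<\infty.$$
In particular $\Hff\Lambda=h^{\sroot_1}_\rho$.
\item In all cases $\Hff\Lambda\leq\Hff\P(\K^p)$.
\end{enumerate}
\end{thmA}

The main point is that $\HM^s(\Lambda)=0$ forces $\Phi(s)<\infty$. We use shadows $\Sh(\g)$ that are open subsets of $\G\cup\bord\G$, so that they contain group elements as well as boundary points. By hyperconvexity, a subset of $\Lambda$ of diameter $t>0$ lies in one shadow with $r(\g)=O(t)$. So if $\HM^s(\Lambda)=0$, finitely many shadows with $\sum r(\g)^s$ very small cover $\bord\G$. By compactness \emph{the same shadows cover all but finitely many elements of $\G$}. Since $r(\eta)\leq Cr(\g)r(\g^{-1}\eta)$ for $\eta\in\Sh(\g)$, summing over $\eta$ gives
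$$\Phi(s)\leq N+\theta\,\Phi(s)\qquad\text{with }N<\infty\text{ and }\theta<1.$$
The same inequality holds for the sum of the $n$ largest terms of the series, which therefore converges.

\subsection{Earlier proofs}
The proof in \cite{PSW} follows Sullivan. It uses Cannon's cone types and the geodesic automaton to show that certain neighbourhoods of limit points are coarsely balls. It then builds a measure by Patterson's method, proves a shadow lemma for it, and applies the mass distribution principle. Over $\R$ and $\C$, Canary--Zhang--Zimmer \cite{CZZ} extended the equality to conical limit sets of hypertransverse groups, using actions on convex domains and ideas from \cite{PSW} and from Bishop--Jones \cite{BJ}. Closest in spirit to this paper is the work of Yao \cite{Yao}. For the class of real non-folding Anosov groups, he shows that the limit set has a form of Falconer's quasi-self-similarity and derives the equality from it. The papers \cite{CZZ,Yao} treat groups that are not covered here.

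Our argument needs no auxiliary measure, automaton, tree or convex domain, and no theorem on quasi-self-similar sets. It is the same for all local fields. Besides the Cartan decomposition and the basic properties of the Gromov compactification, it quotes only the theorem providing the boundary maps, without which Theorem \ref{thA} cannot be stated.

Several ideas are borrowed. The principle that one economical cover of a self-similar object controls all smaller scales goes back to Furstenberg \cite{Fur} and Bowen \cite{Bow}, and underlies the theorems of McLaughlin \cite{McL} and Falconer \cite{Fal}. Here it is applied to the group itself, where it bounds the series directly. Our shadows are those of Blayac--Canary--Zhu--Zimmer \cite{BCZZ}, who credit the idea to Quint, except that we let them contain group elements. The estimates of Section \ref{s.anosov} are of a standard kind, compare \cite{BPS,BCZZ}. The inequality $\Hff\Lambda\leq h^{\sroot_1}_\rho$ is proved by the usual covering, as in \cite{PSW} and Glorieux--Monclair--Tholozan \cite{GMT}. Finally, applying hyperconvexity after moving two close points to a separated triple, and deducing (ii) from the convergence of secants, are ideas of \cite{PSW}; see also Zhang--Zimmer \cite{ZZ}.

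\subsection*{Outline of the paper}
Section \ref{s.prelim} fixes notation and defines shadows, and Section \ref{s.anosov} proves two estimates on them. Section \ref{s.covers} relates covers by shadows to the series $\Phi$, for any $\{\sroot_1\}$-Anosov representation. Hyperconvexity enters in Section \ref{s.hyper}, where Theorem \ref{thB}(i) is proved. Section \ref{s.secants} proves Theorem \ref{thB}(ii).

\section{Preliminaries}\label{s.prelim}

\subsection{Linear algebra}
In their standard bases, give $\K^d$ and $\wedge^2\K^d$ the Euclidean or Hermitian norm if $\K=\R$ or $\C$, and the maximum norm otherwise. The unit sphere is compact and meets every line.

Each $g\in\GL_d(\K)$ has a Cartan decomposition $g=kal$, where $k,l$ are linear isometries and $a$ is diagonal with entries of absolute values $\sigma_1(g)\geq\dots\geq\sigma_d(g)$. Thus
$$\|g\|=\sigma_1(g),\qquad\|{\wedge^2}g\|=\sigma_1(g)\sigma_2(g),\qquad\sigma_{d-j+1}(g^{-1})=\sigma_j(g)^{-1}.$$
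Fix $k$ and $l$ for each class in $\PGL_d(\K)$ and set $U_j(g)=k\langle e_1,\dots,e_j\rangle$. For $v\in\K^d$ and $1\leq j\leq d-1$,
\begin{align}
\dist\big(gv,U_j(g)\big)&\leq\sigma_{j+1}(g)\|v\|,\label{e.attract}\\
\dist\big(v,U_{d-j}(g^{-1})\big)&\leq\|gv\|/\sigma_j(g).\label{e.repel}
\end{align}
The first inequality is read off the last $d-j$ coordinates of $alv$. The second is the first applied to $g^{-1}$, $gv$ and $d-j$.

The distance between two lines $\ell=\K v$ and $\ell'=\K w$ is
$$\dP(\ell,\ell')=\frac{\|v\wedge w\|}{\|v\|\,\|w\|}=\frac{\dist(v,\ell')}{\|v\|};$$
to see that the two expressions agree, move $\ell'$ to $\K e_1$ by an isometry. The second expression shows that, for a linear map $f:\K^d\to\K^d$ and $m>0$,
\begin{equation}\label{e.lower}
\|fu\|\geq m\|u\|\ \text{ for all }u\in\ell+\ell'\quad\Longrightarrow\quad\dP(f\ell,f\ell')\geq\frac m{\|f\|}\,\dP(\ell,\ell').
\end{equation}

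\subsection{Hyperbolic groups}
Let $\G$ be hyperbolic. We use the following standard facts, see \cite[III.H.3]{BH}. The space $\oG=\G\cup\bord\G$ is compact and metrizable, the points of $\G$ are isolated in it, and left translations extend to homeomorphisms of it. Every $x\in\bord\G$ is the limit of a geodesic ray starting at $e$; we write $\g\in[e,x)$ if $\g$ lies on some such ray. For sequences in $\G$ with $\eta_n\to x\in\bord\G$, one has $\g_n\to x$ if and only if
$$(\g_n|\eta_n):=\tfrac12\big(|\g_n|+|\eta_n|-|\g_n^{-1}\eta_n|\big)\to\infty.$$
Fix any metric $D$ inducing the topology of $\oG$.

\begin{lemma}\label{l.rays}\leavevmode
\begin{enumerate}
\item There is $\eps>0$ such that $D(\g^{-1}x,\g^{-1})>2\eps$ whenever $\g\in[e,x)$.
\item If $\g_n\in[e,x_n)$, $|\g_n|\to\infty$ and $x_n\to x$, then $\g_n\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\g_n\in[e,x_n)$, choose $\eta_n$ beyond $\g_n$ on the same ray, so far out that $D(\eta_n,x_n)$ and $D(\g_n^{-1}\eta_n,\g_n^{-1}x_n)$ are less than $1/n$. Then $(\g_n|\eta_n)=|\g_n|$, which gives (ii). Also $(\g_n^{-1}|\g_n^{-1}\eta_n)=0$, so $\g_n^{-1}$ and the boundary points $\g_n^{-1}x_n$ cannot have a common limit. By compactness this gives (i).
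\end{proof}

With this $\eps$, the \emph{shadow} of $\g\in\G$ is
$$\Sh(\g)=\big\{x\in\oG:D(\g^{-1}x,\g^{-1})>\eps\big\}.$$
It is open in $\oG$ and contains $x$ whenever $\g\in[e,x)$. In particular $\bord\G\subset\Sh(e)$.

\section{Anosov representations}\label{s.anosov}

When $\g\in\G$ is used as a matrix, it stands for a lift of $\rho(\g)$ to $\GL_d(\K)$, and $\g\beta$ stands for the product of the lifts. No statement depends on the choice of lifts. For instance $r(\g)=\|{\wedge^2}\g\|/\|\g\|^2\leq1$.

\subsection{Boundary maps}
The following is all we quote about Anosov representations.

\begin{thm}[{Kapovich--Leeb--Porti \cite[Theorem 1.4]{KLP}}]\label{t.boundary}
Let $\rho$ be $\{\sroot_j\}$-Anosov. Then $\G$ is hyperbolic, and for $i\in\{j,d-j\}$ there is a continuous $\rho$-equivariant map $\xi^i:x\mapsto x^i$ from $\bord\G$ to the Grassmannian of $i$-dimensional subspaces of $\K^d$, such that
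\begin{enumerate}
\item $x^j\cap z^{d-j}=\{0\}$ whenever $x\neq z$;
\item $U_i(\g_n)\to x^i$ whenever $\g_n\to x\in\bord\G$.
\end{enumerate}
\end{thm}

The result of \cite{KLP} is stated for uniformly regular quasi-isometric embeddings into symmetric spaces and Euclidean buildings. Here it is applied to an orbit map of $\rho$, so it covers every $\K$. For $\K=\R$ or $\C$ see also \cite{GGKW,BPS}. By (ii), these are the boundary maps used in \cite{PSW}.

When $j=1$, property (ii) gives $x^1\subset x^{d-1}$, and then (i) shows that $\xi^1$ is injective.

\begin{lemma}\label{l.slow}
Let $\rho$ be $\{\sroot_j\}$-Anosov. Suppose that $\g_n^{-1}\to z\in\oG$, that unit vectors $v_n$ converge to $v$, and that $\|\g_nv_n\|/\sigma_j(\g_n)\to0$. Then $z\in\bord\G$ and $v\in z^{d-j}$.
\end{lemma}

\begin{proof}
Since $\|\g_nv_n\|\geq\sigma_d(\g_n)$, no element occurs infinitely often among the $\g_n$, so $z\in\bord\G$. Now use \eqref{e.repel} and $U_{d-j}(\g_n^{-1})\to z^{d-j}$.
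\end{proof}

\subsection{Estimates on shadows}

\begin{prop}\label{p.shadow}
Let $\rho$ be $\{\sroot_1\}$-Anosov. There is $C>0$ such that for every $\g\in\G$:
\begin{enumerate}
\item $\dP(x^1,y^1)\leq Cr(\g)$ for all $x,y\in\Sh(\g)\cap\bord\G$;
\item $r(\eta)\leq Cr(\g)\,r(\g^{-1}\eta)$ for all $\eta\in\Sh(\g)\cap\G$.
\end{enumerate}
\end{prop}

\begin{proof}
We claim that there is $c>0$ such that, for $\g,\beta\in\G$ and $x\in\bord\G$,
\begin{align}
\|\g v\|&\geq c\|\g\|\|v\|&&\text{if }v\in x^1\text{ and }D(x,\g^{-1})>\eps,\label{e.vector}\\
\|\g\beta\|&\geq c\|\g\|\|\beta\|&&\text{if }D(\beta,\g^{-1})>\eps.\label{e.matrix}
\end{align}
Suppose that \eqref{e.vector} fails for $c=1/n$ at $(\g_n,x_n,v_n)$, with $\|v_n\|=1$. Along a subsequence, $(\g_n^{-1},x_n,v_n)\to(z,x,v)$ with $x\neq z$ and $v\in x^1$. Lemma \ref{l.slow} gives $v\in z^{d-1}$, contrary to Theorem \ref{t.boundary}(i).

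Suppose that \eqref{e.matrix} fails for $c=1/n$ at $(\g_n,\beta_n)$. Then $|\beta_n|\to\infty$, because $\|\g\beta\|\geq\|\g\|\sigma_d(\beta)$. A unit vector $v_n\in U_1(\beta_n)$ satisfies $\|\g_nv_n\|\leq\|\g_n\beta_n\|/\|\beta_n\|<\|\g_n\|/n$. Along a subsequence, $(\g_n^{-1},\beta_n,v_n)\to(z,x,v)$ with $x\in\bord\G$ and $x\neq z$, and $v\in x^1$ by Theorem \ref{t.boundary}(ii). Lemma \ref{l.slow} gives the same contradiction. This proves the claim.

Put $C=c^{-2}$. For (i) take unit vectors $v\in(\g^{-1}x)^1$ and $w\in(\g^{-1}y)^1$, and for (ii) put $\beta=\g^{-1}\eta$. Then
\[
\dP(x^1,y^1)=\frac{\|\g v\wedge\g w\|}{\|\g v\|\|\g w\|}\leq\frac{\|{\wedge^2}\g\|}{c^2\|\g\|^2},\qquad
r(\eta)=\frac{\|{\wedge^2}(\g\beta)\|}{\|\g\beta\|^2}\leq\frac{\|{\wedge^2}\g\|\,\|{\wedge^2}\beta\|}{c^2\|\g\|^2\|\beta\|^2}.\qedhere
\]
\end{proof}

\section{Covers by shadows and the Dirichlet series}\label{s.covers}

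In this section $\rho$ is $\{\sroot_1\}$-Anosov, $s>0$, and $C$ is the constant of Proposition \ref{p.shadow}.

\begin{prop}\label{p.upper}
If $\Phi(s)<\infty$, then $\HM^s(\Lambda)=0$.
\end{prop}

\begin{proof}
For each $n$, the sets $\xi^1(\Sh(\g)\cap\bord\G)$ with $|\g|=n$ cover $\Lambda$. The sum of the $s$-th powers of their diameters is at most $C^s\sum_{|\g|=n}r(\g)^s$, which tends to $0$.
\end{proof}

The next proposition takes the place of the Patterson--Sullivan measure.

\begin{prop}\label{p.cover}
Suppose that a finite set $F\subset\G$ satisfies
$$\bord\G\subset\bigcup_{\g\in F}\Sh(\g)\qquad\text{and}\qquad\theta:=C^s\sum_{\g\in F}r(\g)^s<1.$$
Then $\Phi(s)<\infty$.
\end{prop}

\begin{proof}
The complement of these shadows in $\oG$ is a compact subset of $\G$, so it has a finite number $N$ of elements. Let $M_n$ be the supremum of $\sum_{\eta\in A}r(\eta)^s$ over all subsets $A\subset\G$ with $n$ elements; note that $M_n\leq n$. For such an $A$, Proposition \ref{p.shadow}(ii) gives
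$$\sum_{\eta\in A}r(\eta)^s\leq N+\sum_{\g\in F}C^sr(\g)^s\sum_{\eta\in A}r(\g^{-1}\eta)^s\leq N+\theta M_n,$$
because each $\g^{-1}A$ also has $n$ elements. Hence $M_n\leq N+\theta M_n$, that is, $M_n\leq N/(1-\theta)$ for every $n$.
\end{proof}

\section{Hyperconvexity and Hausdorff dimension}\label{s.hyper}

It remains to turn an arbitrary cover of $\Lambda$ into a cover by shadows of comparable size.

\subsection{Fitting a set in a shadow}
Call a triple of points of $\oG$ \emph{$\delta$-separated} if its three mutual $D$-distances exceed $\delta$.

\begin{lemma}\label{l.stop}
Let $\rho$ be $\{\sroot_1\}$-Anosov. There is $\delta>0$ with the following property. For every $E\subset\bord\G$ with at least two points, there are $x,y\in E$ and $\g\in[e,x)$ such that $E\subset\Sh(\g)$ and $(\g^{-1}x,\g^{-1}y,\g^{-1})$ is $\delta$-separated.
\end{lemma}

\begin{proof}
By uniform continuity, choose $\delta\in(0,\eps]$ so that each generator of $\G$ sends points of $\oG$ at distance at most $\delta$ to points at distance at most $\eps$.

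Let $(\g_n)$ be a geodesic ray from $\g_0=e$ to a point $x\in E$. Then $E\subset\Sh(\g_0)$. On the other hand $\diam\xi^1(E)>0$ and $r(\g_n)\to0$, so $E\not\subset\Sh(\g_n)$ for large $n$, by Proposition \ref{p.shadow}(i). Hence there are $n$ and $y\in E$ with $E\subset\Sh(\g_n)$ and $y\notin\Sh(\g_{n+1})$. By Lemma \ref{l.rays}(i),
$$D(\g_{n+1}^{-1}x,\g_{n+1}^{-1}y)\geq D(\g_{n+1}^{-1}x,\g_{n+1}^{-1})-D(\g_{n+1}^{-1}y,\g_{n+1}^{-1})>2\eps-\eps=\eps.$$
As $\g_{n+1}^{-1}\g_n$ is a generator, $D(\g_n^{-1}x,\g_n^{-1}y)>\delta$. Take $\g=\g_n$. The other two distances exceed $\eps$ because $x,y\in\Sh(\g)$.
\end{proof}

\subsection{The size of the shadow}
From now on $\rho$ is $(1,1,p)$-hyperconvex and $\delta$ is as in Lemma \ref{l.stop}. The condition on triples is used only in the next lemma.

\begin{lemma}\label{l.plane}
There is $b>0$ such that, if $x,y\in\bord\G$, $\g\in\G$ and $(x,y,\g^{-1})$ is $\delta$-separated, then
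$$\|\g v\|\geq b\,\sigma_p(\g)\|v\|\qquad\text{for all }v\in x^1\oplus y^1.$$
\end{lemma}

\begin{proof}
Suppose that this fails for $b=1/n$ at $(x_n,y_n,\g_n,v_n)$, with $\|v_n\|=1$. Along a subsequence, $(x_n,y_n,\g_n^{-1},v_n)\to(x,y,z,v)$ with $x,y,z$ pairwise distinct. Since $x^1\neq y^1$, the planes $x_n^1\oplus y_n^1$ converge to $x^1\oplus y^1$, which therefore contains $v$. By Lemma \ref{l.slow}, $z\in\bord\G$ and $v\in z^{d-p}$. This contradicts hyperconvexity.
\end{proof}

\begin{prop}\label{p.fit}
Assume that $\sigma_2=\sigma_p$ on $\rho(\G)$. There is $C'>0$ such that every $E\subset\bord\G$ with at least two points lies in a shadow $\Sh(\g)$ with $r(\g)\leq C'\diam\xi^1(E)$.
\end{prop}

\begin{proof}
As $\xi^1$ is continuous and injective on a compact space, there is $\kappa>0$ such that $\dP(x^1,y^1)\geq\kappa$ whenever $D(x,y)\geq\delta$. Take $x,y,\g$ from Lemma \ref{l.stop}. By Lemma \ref{l.plane} and \eqref{e.lower},
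\[
\diam\xi^1(E)\geq\dP(x^1,y^1)\geq b\,\frac{\sigma_p(\g)}{\sigma_1(\g)}\,\dP\big((\g^{-1}x)^1,(\g^{-1}y)^1\big)\geq b\kappa\,r(\g).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thB}(i)}
One implication is Proposition \ref{p.upper}. Conversely, assume that $\HM^s(\Lambda)=0$ and let $t>0$. Cover $\bord\G$ by countably many non-empty sets $E_1,E_2,\dots$ with $\sum_i(\diam\xi^1(E_i))^s<t$. Choose $\g_i\in\G$ such that
$$E_i\subset\Sh(\g_i)\qquad\text{and}\qquad r(\g_i)^s\leq\big(C'\diam\xi^1(E_i)\big)^s+2^{-i}t.$$
If $E_i$ has at least two points, Proposition \ref{p.fit} provides $\g_i$. If $E_i=\{x\}$, any sufficiently long $\g_i\in[e,x)$ will do. For $t$ small enough,
$$C^s\sum_ir(\g_i)^s\leq C^s\big((C')^s+1\big)t<1.$$
Shadows are open, so finitely many of the $\Sh(\g_i)$ cover $\bord\G$. Proposition \ref{p.cover} gives $\Phi(s)<\infty$.\qed

\begin{remark}
The proof shows that the hypothesis of Proposition \ref{p.cover} is equivalent to both conditions in Theorem \ref{thB}(i). That hypothesis is open in $s$. Hence, at the critical value $h=h^{\sroot_1}_\rho$, one has $\Phi(h)=\infty$ and $\HM^h(\Lambda)>0$ (both are trivial if $h=0$).
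\end{remark}

\section{Convergence of secants and a bound on the dimension}\label{s.secants}

We keep assuming that $\rho$ is $(1,1,p)$-hyperconvex, but no longer that $\sigma_2=\sigma_p$. Lemmas \ref{l.stop} and \ref{l.plane} also give the case of \cite[Theorem B]{PSW} that we need.

\begin{prop}\label{p.secants}
Let $x_n\neq y_n$ be points of $\bord\G$ with $x_n\to z$ and $y_n\to z$, and let $u_n\in x_n^1\oplus y_n^1$ be unit vectors. Then $\dist(u_n,z^p)\to0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{l.stop} to $\{x_n,y_n\}$. After exchanging the two points if necessary, we get $\g_n\in[e,x_n)$ such that $(\g_n^{-1}x_n,\g_n^{-1}y_n,\g_n^{-1})$ is $\delta$-separated. For each fixed $\g$ one has $D(\g^{-1}x_n,\g^{-1}y_n)\to0$, so $|\g_n|\to\infty$. By Lemma \ref{l.rays}(ii), $\g_n\to z$, and hence $U_p(\g_n)\to z^p$. Write $u_n=\g_nv_n$. By \eqref{e.attract}, Lemma \ref{l.plane} and the $\{\sroot_p\}$-Anosov property,
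\[
\dist\big(u_n,U_p(\g_n)\big)\leq\sigma_{p+1}(\g_n)\|v_n\|\leq\frac{\sigma_{p+1}(\g_n)}{b\,\sigma_p(\g_n)}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(ii)]
Let $z\in\bord\G$ and let $\pi$ be a linear projection of $\K^d$ onto $z^p$, so that $\|u-\pi u\|\leq\|\mathrm{id}-\pi\|\dist(u,z^p)$. Then $z$ has a neighbourhood $O$ in $\bord\G$ such that
$$\|\pi u\|\geq\tfrac12\|u\|\qquad\text{for all }x,y\in O\text{ and }u\in x^1+y^1.$$
For $x\neq y$ this follows from Proposition \ref{p.secants}. For $x=y$ it follows from the continuity of $\xi^1$ and the inclusion $z^1\subset z^p$, a consequence of Theorem \ref{t.boundary}(ii).

By \eqref{e.lower}, $\pi$ induces an injection $\xi^1(O)\to\P(z^p)$ whose inverse is Lipschitz. Lipschitz maps do not increase Hausdorff dimension, so $\Hff\xi^1(O)\leq\Hff\P(z^p)=\Hff\P(\K^p)$. Finitely many sets $\xi^1(O)$ cover $\Lambda$, and the result follows.
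\end{proof}

\end{document}
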